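\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\B}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Super-Consistency and Minimax Estimation of\\ Cointegrating Functionals in Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of a cointegrating relation in a separable Banach space when the number of stochastic trends may be infinite. We show that the minimax rate at which the trends can be removed is the solution $\delta$ of $h(\delta)=T\delta$, where $T$ is the sample size and $h$ is a local entropy determined by the covariance of the trend increments. Errors may be endogenous, serially dependent and non-Gaussian. It follows that uniformly super-consistent estimation is possible if and only if the increments are smoother than Brownian motion, in the sense that a Gaussian element $Z$ with their covariance satisfies $\log\PP(\|Z\|\le r)=o(r^{-2})$. In a Hilbert space this means that the covariance eigenvalues are $o(j^{-2})$. We then construct a convex estimator that has no tuning parameter and attains the minimax rate under a regularity condition on $h$, together with a confidence set of asymptotically exact level. Least squares is shown to miss the rate by a power of $T$.
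\end{abstract}

\section{Introduction}

Cointegration is useful in practice largely because it can be estimated so accurately. In Euclidean space the error in an estimated cointegrating vector is of order $1/T$, even when the regressors are endogenous (Phillips and Durlauf, 1986; Stock, 1987). The trends have size $\sqrt T$, so an estimated relation can be used as if it were the true one. This property is called super-consistency, and it underlies the two-step method of Engle and Granger (1987).

Cointegration was carried over to Hilbert spaces by Chang, Kim and Park (2016), Beare, Seo and Seo (2017), Beare and Seo (2020) and Franchi and Paruolo (2020). Seo (2023) developed it in Banach spaces. In his representation theorems the attractor space and the cointegrating space may both be infinite dimensional, and he named statistical analysis in this setting as a task for further research. The representation theory has since been extended to all orders of integration (Howlett et al., 2025; Howlett and Beare, 2026). Methods for estimating cointegrating relations among curves, however, still assume a Hilbert space and finitely many trends. It has not been known whether super-consistency survives without these restrictions.

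This paper answers that question. Let $\sigma(f)$ be the standard deviation of a functional $f$ applied to one trend increment, so that $f$ is cointegrating exactly when $\sigma(f)=0$. We measure estimation error by $\sigma$. In every separable Banach space, the minimax rate turns out to be the solution $\delta_T$ of
\begin{equation}\label{key}
h(\delta)=T\delta,
\end{equation}
where $h$ is the local entropy of the dual unit ball with respect to $\sigma$. The corresponding equation in stationary regression is $h(\delta)=T\delta^2$. A unit root raises the Kullback--Leibler divergence between two hypotheses from $T\delta^2$ to $T^2\delta^2$, but the right side of \eqref{key} is much smaller than the latter. With finitely many trends this difference is invisible. With infinitely many, it produces every rate $T^{-c}$ with $1/3<c<1$, and a sharp boundary for super-consistency at the smoothness of Brownian motion.

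Our upper bounds rest on one statistic, the largest mean absolute Haar coefficient of the residuals over all time scales. Minimizing it over a finite net attains $\delta_T$ for every trend covariance. Minimizing its sum with the norm of the functional gives an estimator that needs no knowledge of the model, and a self-normalized version gives confidence sets. For the lower bound, we compare all hypotheses with a single reference model in which the response contains a weak random walk of its own.

Section \ref{smodel} introduces the model, Section \ref{sest} contains the main results, and Section \ref{sconc} concludes. Appendix \ref{aprelim} states the known results that we use, and Appendix \ref{aproofs} gives the proofs.

\section{Cointegrating regression in Banach spaces}\label{smodel}

\subsection{Example: curves with infinitely many stochastic trends}\label{sex}

Let $X_t\in C[0,1]$ be a forward price curve with $X_t=X_{t-1}+\eta_t$, where the $\eta_t$ are iid Gaussian curves. Suppose that the price of another contract satisfies $Y_t=\int X_t\,dm_0+u_t$, where $u_t$ is stationary and $m_0$ is a signed measure of total variation at most one. If an estimate $\widehat m$ is used to hedge this contract, the hedging error $Y_t-\int X_t\,d\widehat m$ contains a random walk.

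When $\eta_t$ lies in a finite dimensional space, that random walk moves by only $O_p(T^{-1/2})$ during a further $T$ periods. Now let $\eta_t$ be a fractional Brownian motion with index $\beta$, so that there are infinitely many trends. We will see that the smallest attainable worst-case movement is of order $T^{(1-2\beta)/(4\beta+6)}$. It vanishes if $\beta>1/2$ and diverges if $\beta<1/2$.

\subsection{Notation}

Let $\B$ be a real separable Banach space; a complex space is regarded as a real one. Its dual is $\B'$, and $F$ is the closed unit ball of $\B'$. Fix a nonzero centered Gaussian element $Z$ of $\B$, and put
\[
\sigma(f)=\{Ef(Z)^2\}^{1/2},\qquad \bar\sigma=\sup_{f\in F}\sigma(f),\qquad F_\delta=\{f\in F:\sigma(f)\le\delta\}.
\]
The local entropy $h(\delta)$ is the logarithm of the largest number of points of $F_\delta$ whose pairwise $\sigma$-distances exceed $\delta/2$. It is finite and nonincreasing (Lemma \ref{lent}). We also write
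\[
|x|_\delta=\sup_{f\in F_\delta}|f(x)|,\qquad w(\delta)=E|Z|_\delta,\qquad \varphi(r)=-\log\PP(\|Z\|\le r).
\]
If $\B$ is a Hilbert space, $\lambda_1\ge\lambda_2\ge\cdots$ are the covariance eigenvalues of $Z$, with eigenvectors $e_j$.

Let $T\ge2$, and let $m$ range over the powers of two $1,2,4,\ldots$ that do not exceed $T/2$. Put $\ell_m=\lfloor T/(2m)\rfloor$, so that $T/(4m)\le\ell_m\le T/(2m)$. For a sequence $x=(x_1,\ldots,x_T)$ in a normed space and $1\le k\le m$, define
\begin{gather*}
D_{m,k}(x)=\ell_m^{-1/2}\sum_{i=1}^{\ell_m}\big(x_{(2k-1)\ell_m+i}-x_{(2k-2)\ell_m+i}\big),\\
A_m(x)=\frac1m\sum_{k=1}^m\|D_{m,k}(x)\|,\qquad Q_T(x)=\max_mA_m(x).
\end{gather*}
Both $A_m$ and $Q_T$ are seminorms that vanish on constant sequences. We write $f(X)$ for the sequence $\{f(X_t)\}$, and $a\asymp b$ if $a/b$ is bounded away from zero and infinity.

\subsection{Cointegrated processes and the estimation problem}

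We observe $(Y_t,X_t)\in\R\times\B$ for $1\le t\le T$. Fix a constant $K\ge\max(5,\bar\sigma)$.

\begin{assumption}\label{aX}
$X_t=\tau+S_t+\nu_t$, where $S_t=\eta_1+\cdots+\eta_t$, and the following hold.
\begin{enumerate}[(a)]
\item The $\eta_t$ are iid and centered, $E\|\eta_1\|^2<\infty$, and for all $f\in\B'$ we have $Ef(\eta_1)^2=\sigma(f)^2$ and $E|f(\eta_1)|\ge\sigma(f)/K$.
\item $EQ_T(\nu)\le K$.
\item $E|S_n|_\delta\le K\sqrt n\,w(\delta)$ for all $n\ge1$ and $\delta>0$.
\end{enumerate}
\end{assumption}

\begin{assumption}\label{aY}
$Y_t=\mu+f_0(X_t)+u_t$, where $f_0\in F$ and $EQ_T(u)\le K$.
\end{assumption}

The levels $\tau$ and $\mu$ may be random. The dependence among $\eta$, $\nu$ and $u$ is unrestricted. The cointegrating space of $X$ is $\mathfrak C(X)=\{f:\sigma(f)=0\}$, and it may have any dimension and codimension. For given $Z$ and $K$, let $\mathcal P_T$ be the class of models satisfying Assumptions \ref{aX}(a)--(b) and \ref{aY}. Let $\mathcal P_T^\circ$ be the subclass satisfying Assumption \ref{aX}(c) as well. The next result gives primitive conditions.

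\begin{proposition}\label{pprim}
\begin{enumerate}[\normalfont(i)]
\item Let $\nu_t=\sum_{j\ge0}\Theta_j\varepsilon_{t-j}$, where the $\Theta_j$ are bounded operators and the $\varepsilon_t$ are iid centered elements of a separable Banach space. If $E\|\varepsilon_1\|^2\le b^2$ and $E\|\varepsilon_1+\cdots+\varepsilon_n\|\le b\sqrt n$ for all $n$, then $EQ_T(\nu)\le5b\sum_j\|\Theta_j\|_{\rm op}$. The same applies to $u$.
\item Assumption \ref{aX}(c) follows from (a) if $\B$ is a Hilbert space. In any $\B$, it holds for $K$ large enough if $Ee^{f(\eta_1)}\le e^{L\sigma(f)^2}$ for some $L$ and all $f$.
\end{enumerate}
\end{proposition}

\begin{remark}
An I(1) autoregressive process in the sense of Seo (2023) is the sum of a level, a random walk and a linear process with exponentially decaying coefficients. The condition on $\varepsilon_t$ in (i) holds for Gaussian noise, and for all square integrable noise in spaces of type 2. Assumption \ref{aY} describes a cointegrating functional $(1,-f_0)$ of the process $(Y_t,X_t)$, normalized in one direction. The cointegrating space of an I($d$) process is by definition that of its $(d-1)$-th difference, so our results apply to that difference for every $d$.
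\end{remark}

The loss of an estimator $\widehat f$ is $\sigma(\widehat f-f_0)$. If future increments are independent of the sample, the trend in $Y_t-\widehat f(X_t)$ accumulates conditional variance $n\sigma(\widehat f-f_0)^2$ over the next $n$ periods. We call $\widehat f$ \emph{uniformly super-consistent} over $\mathcal P_T$ if
\[
\sup_{\PP\in\mathcal P_T}\PP\{\sqrt T\,\sigma(\widehat f-f_0)>c\}\to0\quad\text{for every }c>0,
\]
and similarly for $\mathcal P_T^\circ$. This says that the estimated relation remains free of trend for as long again as the sample.

Our lower bounds use the model $\PP_f$ in which $X_t=S_t$ and $Y_t=f(X_t)+u_t$. Here $\eta_t$ is distributed as $Z$, and $u_t$ is iid $N(0,1)$ and independent of $\eta$. This model belongs to $\mathcal P_T^\circ$ for $f\in F$. It is an AR(1) process whose coefficient is the projection $(y,x)\mapsto(f(x),x)$, so it satisfies the I(1) condition of Seo (2023).

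\section{Estimation of cointegrating functionals}\label{sest}

\subsection{Relations with the literature}

Chang, Kim and Park (2016), Nielsen, Seo and Seong (2023a,b), Seo (2024) and Nam and Seo (2026) develop inference for Hilbert-valued processes with finitely many trends. Chang, Hu and Park (2016) give a representation with infinitely many trends and finitely many cointegrating relations. Vector processes of growing dimension are studied by Onatski and Wang (2018), Zhang, Robinson and Yao (2019), Bykhovskaya and Gorin (2022) and Mei and Shi (2024), among others. Rates for stationary functional regression and autoregression are given by Cai and Hall (2006) and Mas and Roche (2026). None of these papers determines how accurately a relation involving infinitely many trends in a function space can be estimated.

Several of our tools are established ones. The description of minimax rates by entropy goes back to Le Cam (1973), Birg\'e (1983) and Yang and Barron (1999); see Neykov (2023) for convex parameter sets. Low frequencies are used for cointegration by Robinson (1994) and M\"uller and Watson (2013), and multiscale norms of residuals by Nemirovski (1985). Our lower bounds on empirical seminorms follow the small-ball method of Mendelson (2015). Wright (2000) obtains confidence sets in finite dimensions by inverting stationarity tests.

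\subsection{The minimax rate}

Define
\[
\delta_T=\sup\{\delta>0:h(\delta)\ge T\delta\}.
\]
Then $\delta_T>0$ and $\delta_T\to0$. The following is our main result.

\begin{proposition}\label{pmain}
In (i) and (ii), let $T$ be so large that $\delta_T<\bar\sigma$.
\begin{enumerate}[\normalfont(i)]
\item For each $\alpha\in(0,1)$ there are an estimator $\widetilde f$ and a constant $C$, the latter depending only on $K$ and $\alpha$, such that
\[
\sup_{\PP\in\mathcal P_T}\PP\{\sigma(\widetilde f-f_0)>C\delta_T\}\le\alpha.
\]
\item Every estimator $\check f$ satisfies $\sup_{f\in F}\PP_f\{\sigma(\check f-f)>\delta_T/40\}\ge1/4$.
\item Let $\liminf r_T/\delta_T=0$. For every sequence of estimators $\check f_T$, the set of $f\in F$ for which $\PP_f\{\sigma(\check f_T-f)\le r_T\}\to1$ is of the first category in the compact pseudometric space $(F,\sigma)$.
\end{enumerate}
\end{proposition}

The constants do not depend on the space, the covariance or the sample size, and no regularity of $h$ is required. Endogeneity and serial dependence do not affect the rate. By (iii), a faster rate is also impossible at a generic fixed functional.

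\begin{cor}\label{crates}
\begin{enumerate}[\normalfont(i)]
\item If $\B$ is a Hilbert space, then $\delta_T\asymp\min_{n\ge1}(n/T+\lambda_{n+1}^{1/2})$ for large $T$.
\item If $\varphi(r)\asymp r^{-\gamma}$ as $r\to0$ for some $\gamma>0$, then $\delta_T\asymp T^{-(2+\gamma)/(2+3\gamma)}$.
\item In every case, $\delta_T=o(T^{-1/3})$.
\end{enumerate}
\end{cor}

\begin{example}\label{exrates}
With $N$ trends, (i) gives $\delta_T\asymp N/T$ for large $T$. If $\lambda_j\asymp j^{-a}$ with $a>1$, it gives $\delta_T\asymp T^{-a/(a+2)}$, so the exponent in (iii) cannot be improved. For fractional Brownian motion in $C[0,1]$ we have $\gamma=1/\beta$ (Monrad and Rootz\'en, 1995). Hence $\delta_T\asymp T^{-(2\beta+1)/(2\beta+3)}$, which verifies the claim in Section \ref{sex}.
\end{example}

\subsection{Estimation without knowledge of the trend covariance}

The estimator in Proposition \ref{pmain} uses $\sigma$ and $K$. A feasible alternative is any solution of the convex program
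\begin{equation}\label{est}
\widehat f\in\operatorname*{argmin}_{f\in\B'}\ \big\{Q_T(Y-f(X))+\|f\|\big\}.
\end{equation}
Its rate is $\rho_T=\inf\{\delta\ge1/T:w(\delta)^2\le T\delta^3\}$. We say that $h$ is \emph{regular} if, for some $L<\infty$ and $p<2$,
\[
h(\theta\delta)\le L\theta^{-p}h(\delta),\qquad 0<\theta<1,\quad0<\delta\le\bar\sigma.
\]
This holds with finitely many trends, under the hypothesis of Corollary \ref{crates}(ii), and whenever $\lambda_j\asymp j^{-a}$.

\begin{proposition}\label{padapt}
Suppose that Assumption \ref{aX} holds and let $\alpha\in(0,1)$. There is a constant $C$, depending only on $K$ and $\alpha$, for which the following hold.
\begin{enumerate}[\normalfont(i)]
\item With probability at least $1-\alpha$,
\begin{align}
\sigma(f)&\le C\rho_T\{\|f\|+Q_T(f(X))\}&&\text{for all }f\in\B',\label{unif}\\
Q_T(f(X))&\le C\|f\|&&\text{for all }f\in\mathfrak C(X).\notag
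\end{align}
\item Under Assumption \ref{aY}, even without the restriction $f_0\in F$,
\[
\PP\{\sigma(\widehat f-f_0)>C\rho_T(1+\|f_0\|)\}\le\alpha.
\]
\end{enumerate}
Moreover, $\rho_T=o(T^{-1/3})$. If $h$ is regular, then $\rho_T=O(\delta_T)$, so $\widehat f$ attains the minimax rate over $\mathcal P_T^\circ$.
\end{proposition}

\begin{remark}
Part (i) concerns the whole cointegrating space and requires no normalization. The observable convex set $\{f:\|f\|+Q_T(f(X))\le1\}$ contains a ball of $\mathfrak C(X)$ of fixed radius, and each of its elements leaves a trend of size at most $C\rho_T$.
\end{remark}

Least squares cannot be used in place of \eqref{est}, even if it is given the correct norm bound and intercept.

\begin{proposition}\label{pls}
Let $\B$ be a Hilbert space and $\lambda_j\asymp j^{-a}$ with $a>1$. Let $\widehat f_{\rm LS}$ minimize $\sum_t\{Y_t-f(X_t)\}^2$ over $F$. There is $c>0$ such that, for every large $T$, some Gaussian AR(1) model in $\mathcal P_T^\circ$ with $\mu=0$ satisfies
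\[
\PP\{\sigma(\widehat f_{\rm LS}-f_0)\ge cT^{-a/(2a+2)}\}\ge1/2.
\]
\end{proposition}

Since $a/(2a+2)<1/2$, least squares is not uniformly super-consistent however large $a$ is. It accepts a trend in a weak direction in exchange for a reduction in stationary variance.

\subsection{Characterization of super-consistency}

\begin{proposition}\label{psuper}
The following conditions are equivalent.
\begin{enumerate}[\normalfont(i)]
\item Some estimator is uniformly super-consistent over $\mathcal P_T$.
\item The estimator \eqref{est} is uniformly super-consistent over $\mathcal P_T^\circ$.
\item $\delta h(\delta)\to0$ as $\delta\to0$.
\item $r^2\log\PP(\|Z\|\le r)\to0$ as $r\to0$.
\end{enumerate}
If $\B$ is a Hilbert space, they hold if and only if $j^2\lambda_j\to0$.
\end{proposition}

No regularity of $h$ is assumed here. Brownian motion has $\varphi(r)\asymp r^{-2}$ in both $C[0,1]$ and $L^2[0,1]$. It therefore lies exactly on the boundary, and the conditions fail for it. For fractional Brownian motion with $\beta<1/2$, Proposition \ref{pmain}(iii) with $r_T=T^{-1/2}$ shows that super-consistency fails even at a generic fixed $f_0$.

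\subsection{Confidence sets and a test of cointegration}

Let $T\ge8$ and let $m_T$ be the largest power of two not exceeding $T^{2/3}$. For iid $N(0,1)$ variables $\xi_{m,k}$, let $q_\alpha$ be the $(1-\alpha)$-quantile of
\[
R=\sqrt{\pi/2}\ \sup_{m=1,2,4,\ldots}\ \frac1m\sum_{k=1}^m|\xi_{m,k}|.
\]
Define
\[
\mathcal C_T=\Big\{f\in F:\max_{m\le m_T}A_m(Y-f(X))\le q_\alpha A_{m_T}(Y-f(X))\Big\}.
\]
In the next result the process is fixed, and the assumptions hold for all $T$.

\begin{proposition}\label{pconf}
\begin{enumerate}[\normalfont(i)]
\item Let Assumption \ref{aY} hold with $u_t=\sum_{j\ge0}\psi_j(\varepsilon_{t-j})$. Here the $\varepsilon_t$ are iid, centered and square integrable, and the $\psi_j$ are functionals with $\sum_j\|\psi_j\|<\infty$ and $\omega^2=E\{\sum_j\psi_j(\varepsilon_1)\}^2>0$. Then $\PP(f_0\in\mathcal C_T)\to1-\alpha$.
\item Under Assumptions \ref{aX} and \ref{aY}, $\sup_{f\in\mathcal C_T}\sigma(f-f_0)=O_p(\rho_T)$.
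\item Suppose instead that $(Y_t,X_t)$ satisfies Assumption \ref{aX} in $\R\times\B$ and has no cointegrating functional $(1,-f)$ with $f\in F$. Then $\PP(\mathcal C_T=\emptyset)\to1$.
\end{enumerate}
\end{proposition}

Thus rejecting when $\mathcal C_T$ is empty gives a consistent test, of asymptotic level at most $\alpha$, of the hypothesis that some $f_0\in F$ cointegrates $Y$ with $X$. The critical value is the same in every Banach space and for every number of trends.

\section{Concluding remarks}\label{sconc}

We have determined the minimax rate for estimating a cointegrating functional in a separable Banach space. Finiteness of the number of trends is not needed for estimation or inference. Whether super-consistency is possible depends instead on the smoothness of the trend increments.

Some questions remain. We have not identified sharp constants, and we do not know whether $\delta_T$ can be attained without knowledge of $\sigma$ when $h$ is not regular. Second-order cointegrating functionals of I(2) processes and fractional orders of integration are not covered here.

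\section*{References}
\begingroup\small\parindent=0pt\parskip=2pt
Artstein, S., Milman, V. and Szarek, S. J. (2004). Duality of metric entropy. \emph{Ann. Math.} 159, 1313--1328.\par
Beare, B. K., Seo, J. and Seo, W.-K. (2017). Cointegrated linear processes in Hilbert space. \emph{J. Time Ser. Anal.} 38, 1010--1027.\par
Beare, B. K. and Seo, W.-K. (2020). Representation of I(1) and I(2) autoregressive Hilbertian processes. \emph{Econometric Theory} 36, 773--802.\par
Birg\'e, L. (1983). Approximation dans les espaces m\'etriques et th\'eorie de l'estimation. \emph{Z. Wahrsch. Verw. Gebiete} 65, 181--237.\par
Bykhovskaya, A. and Gorin, V. (2022). Cointegration in large VARs. \emph{Ann. Statist.} 50, 1593--1617.\par
Cai, T. T. and Hall, P. (2006). Prediction in functional linear regression. \emph{Ann. Statist.} 34, 2159--2179.\par
Chang, Y., Hu, B. and Park, J. Y. (2016). On the error correction model for functional time series with unit roots. Mimeo, Indiana University.\par
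Chang, Y., Kim, C. S. and Park, J. Y. (2016). Nonstationarity in time series of state densities. \emph{J. Econometrics} 192, 152--167.\par
Engle, R. F. and Granger, C. W. J. (1987). Co-integration and error correction. \emph{Econometrica} 55, 251--276.\par
Franchi, M. and Paruolo, P. (2020). Cointegration in functional autoregressive processes. \emph{Econometric Theory} 36, 803--839.\par
Howlett, P. and Beare, B. K. (2026). The natural components of an autoregressive time series on Banach space. arXiv:2609.17960.\par
Howlett, P., Beare, B. K., Franchi, M., Boland, J. and Avrachenkov, K. (2025). The Granger--Johansen representation theorem for integrated time series on Banach space. \emph{J. Time Ser. Anal.} 46, 432--457.\par
Kuelbs, J. and Li, W. V. (1993). Metric entropy and the small ball problem for Gaussian measures. \emph{J. Funct. Anal.} 116, 133--157.\par
Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. \emph{Ann. Statist.} 1, 38--53.\par
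Ledoux, M. and Talagrand, M. (1991). \emph{Probability in Banach Spaces}. Springer.\par
Li, W. V. and Linde, W. (1999). Approximation, metric entropy and small ball estimates for Gaussian measures. \emph{Ann. Probab.} 27, 1556--1578.\par
Mas, A. and Roche, A. (2026). Minimax prediction in the functional autoregressive model. arXiv:2607.04823.\par
Mei, Z. and Shi, Z. (2024). On LASSO for high dimensional predictive regression. \emph{J. Econometrics} 242, 105809.\par
Mendelson, S. (2015). Learning without concentration. \emph{J. ACM} 62, Article 21.\par
Monrad, D. and Rootz\'en, H. (1995). Small values of Gaussian processes and functional laws of the iterated logarithm. \emph{Probab. Theory Related Fields} 101, 173--192.\par
M\"uller, U. K. and Watson, M. W. (2013). Low-frequency robust cointegration testing. \emph{J. Econometrics} 174, 66--81.\par
Nam, K. and Seo, W.-K. (2026). Anthropogenic forcing, climate change, and the shape of warming. arXiv:2609.16509.\par
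Nemirovski, A. (1985). Nonparametric estimation of smooth regression functions. \emph{Soviet J. Comput. Systems Sci.} 23, 1--11.\par
Neykov, M. (2023). On the minimax rate of the Gaussian sequence model under bounded convex constraints. \emph{IEEE Trans. Inform. Theory} 69, 1244--1260.\par
Nielsen, M. \O., Seo, W.-K. and Seong, D. (2023a). Inference on the dimension of the nonstationary subspace in functional time series. \emph{Econometric Theory} 39, 443--480.\par
Nielsen, M. \O., Seo, W.-K. and Seong, D. (2023b). Inference on common trends in functional time series. arXiv:2312.00590.\par
Onatski, A. and Wang, C. (2018). Alternative asymptotics for cointegration tests in large VARs. \emph{Econometrica} 86, 1465--1478.\par
Phillips, P. C. B. and Durlauf, S. N. (1986). Multiple time series regression with integrated processes. \emph{Rev. Econ. Stud.} 53, 473--495.\par
Robinson, P. M. (1994). Semiparametric analysis of long-memory time series. \emph{Ann. Statist.} 22, 515--539.\par
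Seo, W.-K. (2023). Cointegration and representation of cointegrated autoregressive processes in Banach spaces. \emph{Econometric Theory} 39, 737--788. arXiv:1712.08748.\par
Seo, W.-K. (2024). Functional principal component analysis for cointegrated functional time series. \emph{J. Time Ser. Anal.} 45, 320--330.\par
Stock, J. H. (1987). Asymptotic properties of least squares estimators of cointegrating vectors. \emph{Econometrica} 55, 1035--1056.\par
Wright, J. H. (2000). Confidence sets for cointegrating coefficients based on stationarity tests. \emph{J. Bus. Econom. Statist.} 18, 211--222.\par
Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann. Statist.} 27, 1564--1599.\par
Zhang, R., Robinson, P. and Yao, Q. (2019). Identifying cointegration by eigenanalysis. \emph{J. Amer. Statist. Assoc.} 114, 916--927.\par
\endgroup

\appendix
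\section{Preliminaries}\label{aprelim}

\subsection{Gaussian elements and entropy}

The ball $F$ is compact and metrizable in the weak* topology. By dominated convergence, weak* convergence in $F$ implies $\sigma$-convergence. Hence $(F,\sigma)$ is compact, and suprema over $F_\delta$ may be taken over countable sets. The criterion in \eqref{est} is weak* lower semicontinuous and coercive, so it has a minimizer. Our bounds hold for all minimizers on a common event.

Let $N(G,r)$ be the least number of $\sigma$-balls of radius $r$, centered in $F$, that cover $G\subset F$. Put $H(r)=\log N(F,r)$. Let $\mathcal U\subset\B$ be the unit ball of the Cameron--Martin space of $Z$. It is compact, and $\sup_{x\in\mathcal U}f(x)=\sigma(f)$. Let $H^*(r)$ be the logarithm of the least number of norm balls of radius $r$ that cover $\mathcal U$. The constants $C$ below are universal. For (G1)--(G3), see Ledoux and Talagrand (1991, Chapters 3, 11 and 12).

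\begin{enumerate}[(G1)]
\item Sudakov's and Dudley's inequalities: $\delta\sqrt{h(\delta)}\le Cw(\delta)$ and $w(\delta)\le C\int_0^\delta\sqrt{\log N(F_\delta,r)}\,dr$.
\item Concentration: $\PP\{|Z|_\delta\le w(\delta)-t\}\le e^{-t^2/(2\delta^2)}$ for $t>0$. Anderson's inequality: $\PP(\|Z-x\|\le r)\le\PP(\|Z\|\le r)$.
\item Talagrand's comparison theorem: if $Ee^{f(V)}\le e^{L\sigma(f)^2}$ for all $f$, then $E|V|_\delta\le C\sqrt L\,w(\delta)$.
\item Duality of entropy for operators on a Hilbert space (Artstein, Milman and Szarek, 2004): $H^*(r)\le CH(r/C)$ and $H(r)\le CH^*(r/C)$.
\item If $\varphi(r)\asymp r^{-\gamma}$ as $r\to0$, then $H^*(r)\asymp r^{-2\gamma/(2+\gamma)}$ (Kuelbs and Li, 1993; Li and Linde, 1999).
\end{enumerate}

\subsection{Random walks and Fano's inequality}

The $T\times T$ matrix $\Sigma=(\min(s,t))$ has eigenvalues
\begin{equation}\label{eig}
\kappa_k=\Big\{4\sin^2\frac{(2k-1)\pi}{4T+2}\Big\}^{-1}\le\frac{9T^2}{4k^2},\qquad1\le k\le T.
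\end{equation}
Since $\int_0^\infty\log(1+c^2/x^2)\,dx=\pi c$, it follows that
\begin{equation}\label{det}
\log\det(I+\delta^2\Sigma)\le3\pi T\delta/2\le5T\delta.
\end{equation}
We use Fano's inequality in the following form. If $\mathrm{KL}(\PP_i,\PP_*)\le B$ for $1\le i\le n$ and some law $\PP_*$, then every rule for selecting $i$ has maximal error probability at least $1-(B+\log2)/\log n$.

\section{Mathematical Appendix}\label{aproofs}

\subsection{Preliminary results}

\begin{lemma}\label{lent}
\begin{enumerate}[\normalfont(i)]
\item $h$ is finite and nonincreasing, $h(\delta)\ge\log4$ for $\delta\le\bar\sigma$, and $h(\delta)=0$ for $\delta\ge4\bar\sigma$.
\item Let $g\in F$. A subset of $\{f\in F:\sigma(f-g)\le2r\}$ with pairwise distances exceeding $r$ has at most $e^{h(r)}$ points. Moreover,
\[
\log N(\{f\in F:\sigma(f-g)\le2^jr\},r)\le\sum_{i=0}^{j-1}h(2^ir).
\]
\item $w(\delta)/\delta$ is nonincreasing, and $w(\delta)\to0$ as $\delta\to0$.
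\end{enumerate}
\end{lemma}

\begin{proof}
For $0<\theta<1$ we have $\theta F_\delta\subset F_{\theta\delta}$, which gives both monotonicity statements. Finiteness of $h$ follows from compactness. If $\delta\le\bar\sigma$, choose $g\in F$ with $\sigma(g)=\delta$ and use the four points $\pm g,\pm g/3$. The last claim in (i) holds because $F$ has diameter $2\bar\sigma$.

The map $f\mapsto(f-g)/2$ sends the ball in (ii) into $F_r$ and halves distances, which proves the first claim there. A maximal separated subset is a cover, so iteration proves the second.

Finally, the weak* compact sets $F_\delta$ decrease to $F_0$, and every element of $F_0$ vanishes on the support of $Z$. Thus $|Z|_\delta\downarrow0$ almost surely, and $w(\delta)\to0$ by dominated convergence.
\end{proof}

It follows that $h(\delta)\ge T\delta_T$ for $\delta<\delta_T$, and $h(\delta)\le T\delta_T$ for $\delta>\delta_T$. In particular, $T\delta_T\ge\log4$ if $\delta_T<\bar\sigma$.

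\begin{lemma}\label{ltrend}
Let Assumption \ref{aX}(a) hold. Fix $m$, and put $V_k=D_{m,k}(S)/\ell_m$. The following hold for every $f\in\B'$.
\begin{enumerate}[\normalfont(i)]
\item The $V_k$ are iid, $E|f(V_1)|\ge\sigma(f)/(4K)$ and $Ef(V_1)^2\le\sigma(f)^2$.
\item $\PP\{A_m(f(S))<\ell_m\sigma(f)/(8K)\}\le e^{-m/(128K^2)}$.
\item Under Assumption \ref{aX}(c), the variable
\[
G_m(\delta)=\sup_{g\in F_\delta}\big|A_m(g(S))/\ell_m-E|g(V_1)|\big|
\]
satisfies $EG_m(\delta)\le12Kw(\delta)/\sqrt m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell_m$. Direct summation gives
\[
V_k=\sum_{s=1}^{2\ell}a_s\eta_{(2k-2)\ell+s},\qquad a_s=\ell^{-3/2}\min(s-1,2\ell+1-s).
\]
Here $0\le a_s\le\ell^{-1/2}$ and $\sum a_s^2=(2\ell^2+1)/(3\ell^2)\in[2/3,1]$. Different $k$ use disjoint blocks of increments, so the $V_k$ are iid. Symmetrization, Khintchine's inequality with constant $1/\sqrt2$, and Jensen's inequality give
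\[
E|f(V_1)|\ge\frac1{2\sqrt2}E\Big\{\sum_sa_s^2f(\eta_s)^2\Big\}^{1/2}\ge\frac{E|f(\eta_1)|}{2\sqrt3}.
\]
This proves (i).

For $U\ge0$ and $\lambda\ge0$ we have $Ee^{-\lambda U}\le\exp(-\lambda EU+\lambda^2EU^2/2)$. Hence the mean of $m$ independent copies of $U$ falls below $EU-t$ with probability at most $\exp\{-mt^2/(2EU^2)\}$. Taking $U=|f(V_1)|$ and $t=\sigma(f)/(8K)$ proves (ii); the case $\sigma(f)=0$ is trivial.

Let $r_k$ be independent random signs. By symmetrization and contraction (Ledoux and Talagrand, 1991, Lemma 6.3 and Theorem 4.12),
\[
EG_m(\delta)\le4m^{-1}E\Big|\sum_kr_kV_k\Big|_\delta.
\]
For real $b_s$, we have $E|\sum_{s\le n}b_s\eta_s|_\delta\le2\max_s|b_s|\,E|S_n|_\delta$. To see this, split $b_s$ into positive and negative parts, reduce to coefficients in $\{0,1\}$ by convexity, and apply Jensen's inequality. Conditioning on the signs, we obtain
\[
E\Big|\sum_kr_kV_k\Big|_\delta\le2\ell^{-1/2}K\sqrt{2m\ell}\,w(\delta)\le3K\sqrt m\,w(\delta),
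\]
which proves (iii).
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pprim}}]
Since $Q_T(\nu)\le\sum_j\|\Theta_j\|_{\rm op}Q_T(\varepsilon_{\cdot-j})$, it suffices for (i) to treat $\nu=\varepsilon$. For each $m$, the variables $\|D_{m,k}(\varepsilon)\|$ are iid with mean at most $2b$. By the Efron--Stein inequality, their variance is at most $4b^2$. Therefore
\[
EQ_T(\varepsilon)\le2b+\Big(\sum_m4b^2/m\Big)^{1/2}\le5b.
\]

For (ii), first let $\B$ be a Hilbert space, and complete $\{e_j\}$ to an orthonormal basis. Put $[x]^2=\sum_j\langle x,e_j\rangle^2\delta^2/(\delta^2+\lambda_j)$. The set $F_\delta$ lies between the ellipsoid $\{f:\|f\|^2+\sigma(f)^2/\delta^2\le1\}$ and $\sqrt2$ times that ellipsoid. Hence $[x]\le|x|_\delta\le\sqrt2[x]$. Also $E[S_n]^2=nE[Z]^2$, and Jensen's inequality gives $E[Z]\ge\{(2/\pi)E[Z]^2\}^{1/2}$. Thus $E|S_n|_\delta\le\sqrt{\pi n}\,w(\delta)$. The remaining statement is (G3) with $V=S_n/\sqrt n$.
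\end{proof}

\subsection{Proofs of the results on the minimax rate}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pmain}}]
The proof is divided into four parts.

\medskip\noindent1. The estimator. Put $\delta=2\delta_T$, so that $h(\delta)\le T\delta$ and $T\delta\ge1$. Let $M\ge1$ be a constant to be chosen, and let $m_0$ be the power of two in $[MT\delta,2MT\delta)$. If $m_0>T/2$, then $\delta>1/(4M)$, and $\widetilde f=0$ has loss at most $K\le4KM\delta$.

Otherwise, let $\mathcal N$ be a maximal subset of $F$ with pairwise distances exceeding $\delta$. Put $m_i=2^im_0$ and $Q^+=\max_{m\ge m_0}A_m$. Let $\widetilde f$ minimize $Q^+(Y-f(X))$ over $\mathcal N$.

For $f\in F$, the sequence $Y-f(X)$ differs by a constant from $(f_0-f)(S)+(f_0-f)(\nu)+u$. Hence
\[
\big|Q^+(Y-f(X))-Q^+((f-f_0)(S))\big|\le W:=2Q_T(\nu)+Q_T(u).
\]
Choose $f_*\in\mathcal N$ with $\sigma(f_*-f_0)\le\delta$. By Lemma \ref{ltrend}(i),
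\[
EQ^+((f_*-f_0)(S))\le\sum_i\frac{T\delta}{2m_i}\le1.
\]
By the definition of $\widetilde f$, we have $Q^+((\widetilde f-f_0)(S))\le Q^+((f_*-f_0)(S))+2W$. The right side has mean at most $7K$. Thus, with probability at least $1-\alpha/2$,
\begin{equation}\label{near}
Q^+((\widetilde f-f_0)(S))\le14K/\alpha.
\end{equation}

\noindent2. Exclusion of distant points. Let $J$ be the least integer with $2^J\ge896MK^2/\alpha$. For $i\ge0$, put
\[
\mathcal N_i=\{f\in\mathcal N:2^{i+J}\delta<\sigma(f-f_0)\le2^{i+J+1}\delta\}.
\]
By Lemma \ref{lent}(ii), the ball of radius $2^{i+J+1}\delta$ about $f_0$ is covered by $e^{(i+J+1)h(\delta)}$ balls of radius $\delta$. Each of these contains at most $e^{h(\delta)}$ points of $\mathcal N$. So $\mathcal N_i$ has at most $e^{(i+J+2)T\delta}$ points.

If $\mathcal N_i$ is nonempty, then $2^{i+J}\delta<2K$. This gives $m_i<4MKT2^{-J}\le T/2$, so $m_i$ is one of the scales in $Q^+$. For $f\in\mathcal N_i$,
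\[
\frac{\ell_{m_i}\sigma(f-f_0)}{8K}>\frac{1}{2^{i+3}M\delta}\cdot\frac{2^{i+J}\delta}{8K}=\frac{2^J}{64MK}\ge\frac{14K}{\alpha}.
\]
By Lemma \ref{ltrend}(ii), the probability that some $f\in\bigcup_i\mathcal N_i$ has $Q^+((f-f_0)(S))\le14K/\alpha$ is at most
\[
\sum_{i\ge0}\exp\Big[-T\delta\Big\{\frac{2^iM}{128K^2}-(i+J+2)\Big\}\Big].
\]
Since $T\delta\ge1$ and $J$ grows logarithmically in $M$, this is at most $\alpha/2$ for some $M$ depending only on $K$ and $\alpha$. Together with \eqref{near}, it follows that $\sigma(\widetilde f-f_0)\le2^J\delta$ with probability at least $1-\alpha$. This proves (i).

\medskip\noindent3. The lower bound. We show that, for every $g\in F$ and $\theta\in(0,1]$,
\begin{equation}\label{local}
\sup_{f\in(1-\theta)g+\theta F}\PP_f\{\sigma(\check f-f)>\theta\delta_T/40\}\ge1/4.
\end{equation}
The case $\theta=1$ is (ii). Put $\delta=\delta_T/10$. Choose $f_1,\ldots,f_n\in F_\delta$ with pairwise distances exceeding $\delta/2$ and $\log n=h(\delta)$. Then $\log n\ge\max(T\delta_T,\log4)$.

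Consider the hypotheses $(1-\theta)g+\theta f_i$, and subtract the known sequence $(1-\theta)g(X)$ from $Y$. Under the $i$-th hypothesis, the resulting vector has conditional law $N(v_i,I)$ given $X$, where $v_i=\theta f_i(S)\in\R^T$. Moreover, $Ev_iv_i^\intercal=\theta^2\sigma(f_i)^2\Sigma\le\delta^2\Sigma$.

Under $\PP_*$, let $X$ have the same law, and let this vector be independent of $X$ with law $N(0,\Gamma)$, where $\Gamma=I+\delta^2\Sigma$. By \eqref{det},
\[
2\,\mathrm{KL}(\PP_i,\PP_*)=\operatorname{tr}\{\Gamma^{-1}(I+Ev_iv_i^\intercal)\}-T+\log\det\Gamma\le\log\det\Gamma\le5T\delta.
\]
Thus $\mathrm{KL}(\PP_i,\PP_*)\le T\delta_T/4\le(\log n)/4$. By Fano's inequality, every selection rule has maximal error probability at least $1-1/4-1/2$. Selecting the hypothesis nearest to $\check f$ is correct whenever the loss is at most $\theta\delta/4$. This proves \eqref{local}.

\medskip\noindent4. Generic functionals. Restrict $T$ to a subsequence on which $r_T/\delta_T\to0$. Let $E_j$ be the set of $f\in F$ such that $\PP_f\{\sigma(\check f_T-f)\le r_T\}\ge4/5$ for all $T\ge j$ in the subsequence. For fixed $T$, we have $\mathrm{KL}(\PP_f,\PP_g)=\sigma(f-g)^2\operatorname{tr}\Sigma/2$. Hence $f\mapsto\PP_f$ is continuous in total variation, and $E_j$ is closed.

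If $g$ were an interior point of $E_j$, then $E_j$ would contain $(1-\theta)g+\theta F$ for small $\theta$. This contradicts \eqref{local} once $r_T<\theta\delta_T/40$. So each $E_j$ is nowhere dense. The set in (iii) is contained in $\bigcup_jE_j$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Corollary \ref{crates}}]
For (i), let $n(\delta)=\#\{j:\lambda_j\ge\delta^2\}$. We claim that
\begin{equation}\label{hilb}
n(\delta)\log2\le h(\delta)\le n(\delta/8)\log9.
\end{equation}
The set $F_\delta$ contains the $\sigma$-ball of radius $\delta$ in the span of the first $n(\delta)$ eigenvectors, so the first inequality follows by comparing volumes. Projection onto the first $n(\delta/8)$ eigenvectors reduces $\sigma$-distances in $F$ by at most $\delta/4$. It maps a $\delta/2$-separated subset of $F_\delta$ to a $\delta/4$-separated subset of a ball of radius $\delta$. A second volume comparison gives the other inequality.

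For $n\ge1$ and $\delta=\max(9\lambda_{n+1}^{1/2},3n/T)$, \eqref{hilb} gives $h(\delta)<T\delta$, so $\delta_T\le\delta$. Conversely, let $n=n(2\delta_T)$, which is positive for large $T$. Then $n\log2\le T\delta_T$ and $\lambda_{n+1}^{1/2}<2\delta_T$. This proves (i).

For (ii), put $p=2\gamma/(2+\gamma)$. By (G4) and (G5), $H(\delta)\asymp\delta^{-p}$. Clearly $h(\delta)\le H(\delta/4)$. Lemma \ref{lent}(ii) gives $H(\delta)\le jh(\delta)+H(2^j\delta)$, and for a large fixed $j$ the last term is at most $H(\delta)/2$ when $\delta$ is small. Thus $h(\delta)\asymp\delta^{-p}$ and $\delta_T\asymp T^{-1/(1+p)}$.

For (iii), (G1) and Lemma \ref{lent}(iii) give $h(\delta)=o(\delta^{-2})$, whence $T\delta_T^3\to0$.
\end{proof}

\subsection{Proofs of the results on feasible estimation}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{padapt}}]
Put $\delta=2\rho_T$. By Lemma \ref{lent}(iii), $w(\delta)^2\le T\delta^3$. Let $M=(192K^2/\alpha)^2$, and let $m$ be the power of two in $[MT\delta,2MT\delta)$. If $m>T/2$, then $\sigma(f)\le K\|f\|\le4KM\delta\|f\|$, and \eqref{unif} holds.

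Otherwise, Lemma \ref{ltrend}(iii) gives $EG_m(\delta)\le\alpha\delta/(16K)$. With probability at least $1-\alpha$ we therefore have
\[
G_m(\delta)\le\delta/(8K)\quad\text{and}\quad Q_T(\nu)\le2K/\alpha.
\]
We work on this event. If $\sigma(f)\le\delta\|f\|$, there is nothing to prove. If $\sigma(f)>\delta\|f\|$, then $g=\delta f/\sigma(f)$ lies in $F_\delta$ and has $\sigma(g)=\delta$. Lemma \ref{ltrend}(i) then gives $A_m(g(S))/\ell_m\ge\delta/(8K)$. Since $1/\ell_m\le8M\delta$,
\begin{equation}\label{onescale}
\sigma(f)\le\frac{8K}{\ell_m}A_m(f(S))\le64KM\delta\Big\{A_m(f(X))+\frac{2K}{\alpha}\|f\|\Big\}.
\end{equation}
This proves \eqref{unif}. Every $f\in\mathfrak C(X)$ vanishes on the support of $\eta_1$. So almost surely $Q_T(f(X))\le\|f\|Q_T(\nu)$ for all such $f$, which completes (i).

For (ii), put $g=\widehat f-f_0$. The triangle inequality and \eqref{est} give
\[
\|g\|+Q_T(g(X))\le\|\widehat f\|+Q_T(Y-\widehat f(X))+\|f_0\|+Q_T(u)\le2\|f_0\|+2Q_T(u).
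\]
Now apply (i) and Markov's inequality, each with $\alpha/2$.

Since $w(\delta)\to0$, every $\delta=\theta T^{-1/3}$ eventually satisfies $w(\delta)^2\le T\delta^3$. Thus $\rho_T=o(T^{-1/3})$.

Finally, let $h$ be regular. By Lemma \ref{lent}(ii), for $\delta\le\bar\sigma$ and $0<\theta<1$,
\[
\log N(F_\delta,\theta\delta)\le\{1+\log_2(1/\theta)\}L\theta^{-p}h(\delta).
\]
Since $p<2$, (G1) gives $w(\delta)^2\le c\delta^2h(\delta)$ for some $c>1$. For $\delta=c\delta_T$ and large $T$, we have $h(\delta)\le T\delta_T$, and so $w(\delta)^2\le T\delta^3$. Hence $\rho_T\le c\delta_T$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pls}}]
Let $n=\lceil MT^{1/(a+1)}\rceil$, where $M$ is so large that $21\lambda_nT/n\le1/128$. Take Gaussian increments and an independent iid $N(0,1)$ sequence $u_t$, and set
\[
f_0=0,\qquad Y_t=u_t,\qquad X_t=S_t+u_te_n.
\]
This is an AR(1) model in $\mathcal P_T^\circ$, with coefficient $(y,x)\mapsto(0,x-ye_n)$. In the eigenbasis of $\Sigma$, the least squares criterion is
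\[
\mathcal L(f)=\sum_{k=1}^T\big[\{1-f(e_n)\}\xi_k-\kappa_k^{1/2}f(Z_k)\big]^2,
\]
where the $\xi_k\sim N(0,1)$ and the copies $Z_k$ of $Z$ are all independent.

Retain only the terms with $k>\sqrt T$. By \eqref{eig}, $\|\sum_{k>\sqrt T}\kappa_k^{1/2}\xi_kZ_k\|=O_p(T^{3/4})$. Expanding the square, we obtain
\begin{equation}\label{lslow}
\mathcal L(f)/T\ge\{1-f(e_n)\}^2-o_p(1)\quad\text{uniformly in }f\in F.
\end{equation}

Next put $\zeta_{kj}=\lambda_j^{-1/2}\langle Z_k,e_j\rangle$. Let $v$ be the solution of least Euclidean norm of
\[
\sum_{j=n+1}^{4n}\zeta_{kj}v_j=\zeta_{kn},\qquad1\le k\le n.
\]
The formula for the mean of an inverse Wishart matrix gives $E\|v\|^2=n/(2n-1)\le1$. Hence $\|v\|^2\le8$ with probability at least $7/8$. On that event, the functional
\[
g=e_n-\sum_{j=n+1}^{4n}(\lambda_n/\lambda_j)^{1/2}v_je_j
\]
satisfies $\sigma(g)^2\le9\lambda_n$ and $\|g\|\le1/b$, for a constant $b\in(0,1]$. By construction, $g(e_n)=1$ and $g(Z_k)=0$ for $k\le n$.

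Given $Z_1,\ldots,Z_n$, the sum $\sum_k\kappa_kg(Z_k)^2$ has mean at most $21\lambda_nT^2/n\le T/128$, by \eqref{eig}. So with probability at least $3/4$, we have $bg\in F$ and this sum is at most $T/16$. In that case
\[
\{\mathcal L(bg)/T\}^{1/2}\le1-b+b/4+o_p(1).
\]
Comparison with \eqref{lslow} shows that $\widehat f_{\rm LS}(e_n)\ge b/2$ with probability at least $3/4-o(1)$. On this event, $\sigma(\widehat f_{\rm LS})\ge b\lambda_n^{1/2}/2\asymp T^{-a/(2a+2)}$.
\end{proof}

\subsection{Proofs of the results on super-consistency and inference}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{psuper}}]
Fix $\theta>0$. If $\delta_T<\theta T^{-1/2}$, then $h(\theta T^{-1/2})<\theta\sqrt T$. Conversely, the latter inequality implies $\delta_T\le\theta T^{-1/2}$. Since $h$ is monotone, (iii) is therefore equivalent to $\sqrt T\delta_T\to0$. By Proposition \ref{pmain}(ii), each of (i) and (ii) implies (iii). By Proposition \ref{pmain}(i), with $\alpha$ tending to zero sufficiently slowly, (iii) implies (i).

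\medskip\noindent1. (iii) $\Rightarrow$ (ii). Lemma \ref{lent}(ii) gives
\[
rH(r)\le\sum_{i\ge0}2^{-i}(2^ir)h(2^ir).
\]
The function $\delta h(\delta)$ is bounded, so the right side tends to zero by dominated convergence. By (G1), $w(\delta)=o(\sqrt\delta)$. Hence $\rho_T=o(T^{-1/2})$, and Proposition \ref{padapt}(ii) applies.

\medskip\noindent2. (iii) $\Rightarrow$ (iv). By part 1 and (G4), $H^*(\delta)=o(1/\delta)$. Also $\PP(|Z|_\delta\le\sqrt\delta)\ge1/2$ for small $\delta$, by Markov's inequality.

If $|x|_\delta\le\sqrt\delta$, then $f(x)\le\sqrt\delta\|f\|+\sigma(f)/\sqrt\delta$ for all $f$. By the Hahn--Banach theorem, $x$ lies in the closed convex set
\[
\{y:\|y\|\le\sqrt\delta\}+\delta^{-1/2}\mathcal U.
\]
This set is covered by $e^{H^*(\delta)}$ balls of radius $2\sqrt\delta$. Anderson's inequality now gives $\varphi(2\sqrt\delta)\le\log2+H^*(\delta)=o(1/\delta)$, which is (iv).

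\medskip\noindent3. (iv) $\Rightarrow$ (iii). Since $|Z|_\delta\le\|Z\|$, (G2) gives $w(\delta)\le r+\delta\sqrt{2\varphi(r)}$ for all $r>0$. Taking $r=\theta\sqrt\delta$ with $\theta$ arbitrarily small shows that $w(\delta)=o(\sqrt\delta)$. Then (G1) yields (iii).

\medskip
In a Hilbert space, \eqref{hilb} shows that (iii) is equivalent to $\delta n(\delta)\to0$, that is, to $j^2\lambda_j\to0$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{pconf}}]
The proof is divided into two parts.

\medskip\noindent1. Coverage. At $f=f_0$, the inequality defining $\mathcal C_T$ involves only $u$. Put $u_t^\circ=\sum_j\psi_j(\varepsilon_t)$ and $x^j_t=\psi_j(\varepsilon_{t-j})-\psi_j(\varepsilon_t)$, so that $u-u^\circ=\sum_jx^j$.

Block sums of $x^j$ telescope, so $EA_m(x^j)\le4jE|\psi_j(\varepsilon_1)|\,\ell_m^{-1/2}$. Summing over $m\le m_T$ gives $E\max_{m\le m_T}A_m(x^j)=O(T^{-1/6})$ for fixed $j$. By Proposition \ref{pprim}(i), this expectation is also bounded by a constant times $\|\psi_j\|$, uniformly in $T$. Dominated convergence gives
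\[
E\max_{m\le m_T}A_m(u-u^\circ)\to0.
\]
We may thus replace $u$ by the iid sequence $u^\circ$.

Fix a power of two $M$. By the central limit theorem and the orthogonality of the Haar functions, the array $\{D_{m,k}(u^\circ)\}_{m\le M}$ converges in law to $\{\sqrt2\,\omega\xi_{m,k}\}_{m\le M}$. Since $\ell_{m_T}\to\infty$, we also have $EA_m(u^\circ)\to2\omega/\sqrt\pi$ uniformly in $m\le m_T$. Moreover, $\operatorname{Var}A_m(u^\circ)\le2\omega^2/m$, and so
\[
E\max_{M<m\le m_T}|A_m(u^\circ)-EA_m(u^\circ)|\le\omega\sqrt{2/M}.
\]
The same bound holds for the limiting array. Letting first $T$ and then $M$ tend to infinity shows that $\max_{m\le m_T}A_m(u)/A_{m_T}(u)$ converges in law to $R$.

The normalized averages in $R$ are independent, have continuous laws and converge to one almost surely. Each exceeds one with probability bounded away from zero. Hence the supremum is almost surely attained, and $R$ has no atoms. This proves (i).

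\medskip\noindent2. Diameter and consistency. Since $\rho_T=o(T^{-1/3})$, the scale used in \eqref{onescale} is at most $m_T$ for large $T$. Therefore, uniformly in $g\in\B'$,
\begin{equation}\label{c1}
\sigma(g)\le O_p(\rho_T)\Big\{\|g\|+\max_{m\le m_T}A_m(g(X))\Big\}.
\end{equation}

Take $\delta=T^{-1/3}$. Lemmas \ref{ltrend}(iii) and \ref{lent}(iii) give $EG_{m_T}(\delta)=o(\delta)$. Every nonzero $g$, divided by $\max\{\|g\|,\sigma(g)/\delta\}$, lies in $F_\delta$. So on the event $G_{m_T}(\delta)\le\delta$ we have $A_{m_T}(g(S))/\ell_{m_T}\le2\sigma(g)+\delta\|g\|$ for all $g$. Since $\ell_{m_T}\le T^{1/3}$, with probability tending to one,
\begin{equation}\label{c2}
A_{m_T}(g(X))\le2T^{1/3}\sigma(g)+\{1+Q_T(\nu)\}\|g\|\quad\text{for all }g.
\end{equation}

For $f\in\mathcal C_T$ and $g=f-f_0$, we have $\|g\|\le2$ and
\[
\max_{m\le m_T}A_m(g(X))\le q_\alpha A_{m_T}(g(X))+(1+q_\alpha)Q_T(u).
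\]
Combining this with \eqref{c1} and \eqref{c2} gives $\sigma(g)\le O_p(\rho_T)\{1+T^{1/3}\sigma(g)\}$, uniformly over $\mathcal C_T$. Since $T^{1/3}\rho_T\to0$, (ii) follows.

For (iii), apply \eqref{c1} and \eqref{c2} to the process $(Y_t,X_t)$ and the functionals $g=(1,-f)$, with $\sigma$ and $\rho_T$ now defined for that process. The same argument gives $\sigma((1,-f))=o_p(1)$ uniformly over $f\in\mathcal C_T$. On the other hand, $\inf_{f\in F}\sigma((1,-f))>0$ by hypothesis and weak* compactness. Hence $\mathcal C_T$ is empty with probability tending to one.
\end{proof}

\end{document}
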